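\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\wbar}{\overline{\omega}}
\newcommand{\Lift}{\mathsf{L}}
\newcommand{\RT}{\mathbf{RT}}
\newcommand{\Pw}{\mathcal{P}\N}
\newcommand{\Pre}{\mathcal{P}_{\mathrm{re}}\N}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{The Lift of a Complete Synthetic Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

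\begin{abstract}
Adjoining a least element to a chain-complete poset preserves completeness. The
synthetic counterpart of this fact can fail, and synthetic domain theory
therefore uses the \emph{well-complete} types of Longley and Simpson: those
whose lift is complete. The known counterexample lives in modified
realisability, which leaves the question of whether the two notions differ in
the ordinary realisability toposes for which they were designed.

We show, under hypotheses that hold in all these models, that every complete
type is well-complete if and only if one explicit set is well-complete. We
deduce that Scott's continuity principle makes the two notions coincide, even
for untruncated types. In particular they coincide in the effective topos and in
function realisability. Over Scott's graph model they differ: we construct a
complete modest set whose lift is not complete.
\end{abstract}

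\maketitle

\section{Introduction}

One of the first facts of domain theory is that the lift of an $\omega$-complete
poset $X$ is again $\omega$-complete. A chain in the lift is either undefined
throughout, or defined from some stage onwards. In the second case one discards
the undefined terms and takes the supremum in $X$.

Synthetic domain theory~\cite{hyland,rosolini} replaces the order by a set
$\Sigma$ of ``open'' propositions. The lift $\Lift X$ is the type of partial
elements of $X$ whose domain of definition is open. Chains are indexed by the
initial $\Lift$-algebra $\omega$, and chains with a limit by the final
$\Lift$-coalgebra $\wbar$. A type $X$ is \emph{complete} when its chains have
unique limits, as on the left below. Completeness of $\Lift X$ asks the same of
\emph{partial} chains, defined on an open subset $U\subseteq\wbar$, as on the
right:
\[
  \begin{tikzcd}
    \omega\ar[r]\ar[d,hook] & X\\
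    \wbar\ar[ur,dashed,"\exists!"']
  \end{tikzcd}
  \qquad\qquad
  \begin{tikzcd}
    U\cap\omega\ar[r]\ar[d,hook] & X\\
    U\ar[ur,dashed,"\exists!"']
  \end{tikzcd}
\]

\subsection{Complete and well-complete types}

The classical argument does not reduce the second problem to the first. We cannot
decide whether $U$ is inhabited, and we may be unable to find a stage at which it
begins. Even given such a stage, we cannot in general divide the elements of $U$
into those that are finite and those that lie beyond it.

Longley and Simpson~\cite{longley-simpson} avoided the difficulty in their
treatment of realisability over partial combinatory algebras by strengthening the
definition:
\begin{quote}
  A type $X$ is \textbf{\emph{well-complete}} when $\Lift X$ is complete.
\end{quote}
Van Oosten and Simpson~\cite{vos} showed that the precaution is necessary in
general, by finding a complete object that is not well-complete in the
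\emph{modified} realisability topos. That topos is not among the models of
Longley and Simpson. We settle the question for the principal ones, including the
effective topos, and find that the answer depends on the combinatory algebra.

\subsection{A single test object}

Our results rest on a general criterion. We assume that $\Sigma$ is complete and
that open subsets of $\wbar$ respect binary meets. The second assumption follows
from the first whenever open propositions are $\neg\neg$-stable, as they are in
the models of Longley and Simpson.

We construct a complete set $T\subseteq\Sigma^{\wbar}\times\wbar$ and prove that
\emph{all} complete types are well-complete if and only if $T$ is well-complete
(Theorem~\ref{thm:main}). Equivalently, every open subset of $\wbar$ must be
generated under limits by its finite elements. A generation property of this kind
obviously makes extensions into complete sets unique. The main step is to show
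that it also makes them exist, and our argument applies to types of any
truncation level.

\subsection{Continuity principles and realisability}

The criterion lies between two statements about open subsets $U\subseteq\wbar$
that contain the limit point $\infty$. The \emph{Scott principle} says that $U$
contains a numeral. The \emph{density principle} says only that $U$ contains an
element of $\omega$.

\paragraph{Summary}
We obtain the following implications, of which the second is reversible when
$\Sigma$ is closed under binary disjunction:
\[
  \text{Scott principle}
  \;\Longrightarrow\;
  \text{complete}=\text{well-complete}
  \;\Longrightarrow\;
  \text{density principle}.
\]
Over Kleene's two algebras the Scott principle holds, so complete and
well-complete objects coincide (Theorem~\ref{thm:kleene}). Over Scott's graph
model and its effective submodel the density principle fails, and we obtain an
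explicit modest counterexample (Theorem~\ref{thm:graph}).

\subsection{Discussion of earlier work}

The closest work is that of van Oosten and Simpson~\cite{vos}. Besides their
counterexample, they prove that the \emph{regular} complete objects are closed
under lifting, and they show that the Scott principle fails in their modified
realisability model. Corollary~\ref{cor:scott} shows that this failure is
necessary for a counterexample, and removes the regularity hypothesis in the
presence of the Scott principle. We know of no earlier determination of the
answer for all objects of the effective topos, nor of an earlier counterexample
over a partial combinatory algebra.

We use Jibladze's description of $\omega$ as a subset of
$\wbar$~\cite{jibladze}, and Fiore's reformulation of well-completeness in terms
of partial chains, as presented by Pugh and Sterling~\cite{pugh-sterling}. In
Lemma~\ref{lem:key} we invert a restriction map by passing through a family of
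smaller restriction maps and then evaluating at a distinguished point. This
technique is used for Sierpi\'nski cones by Pugh and
Sterling~\cite{pugh-sterling} and by Bakke \emph{et al.}~\cite{bakke}. The facts
about realisability in \S~\ref{sec:standard} are
standard~\cite{bauer,hyland,longley-simpson,rosolini}, and we include short
proofs in the form that we need.

\subsection{Motivations and applications}

A category of predomains must be closed under lifting in order to interpret
partial function types $(\Lift Y)^X$. For this reason well-completeness is the
hypothesis in Simpson's adequacy theorem for recursive types~\cite{simpson}, and
it continues to be imposed in recent realisability models of modules and of
higher-order effects~\cite{sterling,yang-wu}. Our results show that over Kleene's
algebras one may work with orthogonality to the single map
$\omega\hookrightarrow\wbar$ instead. Since the proof is internal, this applies
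to families of predomains as well as to individual ones. Over the graph model the
stronger hypothesis cannot be dropped.

\section{Type-theoretic preliminaries}

We reason in intensional Martin-L\"of type theory with natural numbers, function
extensionality, and a type $\Omega$ of all propositions satisfying propositional
extensionality. Existence and disjunction are truncated. We use neither
univalence nor uniqueness of identity proofs.

Consequently \S\S~\ref{sec:chains}--\ref{sec:closure} are valid both in homotopy
type theory with propositional resizing~\cite{hott} and in any elementary topos
with a natural numbers object. In a topos, ``equivalence'' means isomorphism and
``every type'' ranges over the objects of all slices.

\begin{definition}
  A type $X$ is \emph{local} for a map $A\to B$ when the restriction
  $X^B\to X^A$ is an equivalence.
\end{definition}

Products and retracts of equivalences are equivalences, so the types local for a
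given map are closed under dependent products and retracts.

\begin{definition}[{Rosolini~\cite{rosolini}}]
  A \emph{dominance} is a subset $\Sigma\subseteq\Omega$ containing $\top$, such
  that $\exists h:u.\,v(h)$ belongs to $\Sigma$ whenever $u\in\Sigma$ and
  $v\colon u\to\Sigma$. The \emph{lift} of a type $X$ is
  \[
    \Lift X \coloneqq \textstyle\sum_{(u:\Sigma)}X^u .
  \]
  An \emph{open subset} of $A$ is a map $U\colon A\to\Sigma$, which we identify
  with the subtype of $A$ that it defines.
\end{definition}

We fix a dominance $\Sigma$ that contains $\bot$. Distributing products over sums
gives an equivalence, natural in $A$:
\begin{equation}\label{eq:partial}
  (\Lift X)^A \simeq \textstyle\sum_{(U\colon A\to\Sigma)}X^U .
\end{equation}

\section{Synthetic chains and their limits}\label{sec:chains}

\subsection{The generic chain}

\begin{notation}
  Let
  \[
    \wbar\coloneqq\{p\colon\N\to\Sigma \mid \forall k.\ p_{k+1}\Rightarrow p_k\},
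  \]
  ordered pointwise. It has binary meets, a least element $\bar0$ and a greatest
  element $\infty$. We write $sp\coloneqq(\top,p_0,p_1,\dots)$ and
  $p^-\coloneqq(p_1,p_2,\dots)$, so that $p^-\le p$, $(sp)^-=p$ and
  $s\infty=\infty$. The \emph{numerals} are the elements
  $\bar n\coloneqq s^n\bar0$.
\end{notation}

\begin{definition}
  The set $\omega$ of \emph{finite} elements is the least subset of $\wbar$
  closed under the rule
  \begin{equation}\label{eq:rule}
    (p_0\Rightarrow p^-\in\omega)\ \Longrightarrow\ p\in\omega .
  \end{equation}
\end{definition}

The map $p\mapsto(p_0,\lambda h.\,p^-)$ is an isomorphism $\wbar\cong\Lift\wbar$
and exhibits $\wbar$ as the final $\Lift$-coalgebra. Rule~\eqref{eq:rule} says
that $\omega$ is its least subalgebra, and this is the initial
$\Lift$-algebra~\cite{jibladze,vos}. A finite element need not be a numeral.

\begin{lemma}\label{lem:omega}
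  The set $\omega$ contains $\bar0$, is closed under $s$, is downward closed, and
  does not contain $\infty$.
\end{lemma}

\begin{proof}
  The first two claims are instances of~\eqref{eq:rule}. For the third, let
  $J\coloneqq\{q\mid\forall p\le q.\ p\in\omega\}$, and suppose that
  $q_0\Rightarrow q^-\in J$ and $p\le q$. If $p_0$ holds then so does $q_0$, and
  $p^-\le q^-$ gives $p^-\in\omega$. Hence $p\in\omega$. Thus $J$ is closed under
  the rule, and $\omega\subseteq J$. Finally, $\{p\mid p\ne\infty\}$ is closed
  under the rule because $\infty_0$ holds and $\infty^-=\infty$.
\end{proof}

\begin{lemma}\label{lem:joins}
  If $\Sigma$ is closed under binary disjunction, then $\omega$ is closed under
  pointwise binary joins.
\end{lemma}

\begin{proof}
  Let $J\coloneqq\{q\mid\forall r\in\omega.\ q\vee r\in\omega\}$ and suppose that
  $q_0\Rightarrow q^-\in J$. We must show that $q\in J$, for which it suffices
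  that $K\coloneqq\{r\in\omega\mid q\vee r\in\omega\}$ be closed under the rule.

  Suppose then that $r_0\Rightarrow r^-\in K$. We have $r\in\omega$, and so
  $r^-\in\omega$. To prove $q\vee r\in\omega$ we assume $q_0\vee r_0$ and check
  that $q^-\vee r^-\in\omega$. If $q_0$ holds, this follows from $q^-\in J$. If
  $r_0$ holds, then $q\vee r^-\in\omega$ and we use downward closure.
\end{proof}

\begin{construction}\label{con:path}
  Given $\bar n\le q$ in $\wbar$, define $\ell\colon\Sigma\to\wbar$ by
  $\ell(u)_k\coloneqq\top$ for $k<n$ and $\ell(u)_k\coloneqq u\wedge q_k$ for
  $k\ge n$. Then $\ell(\bot)=\bar n$ and $\ell(\top)=q$. As $\ell(u)\le q$, the
  map factors through $\omega$ when $q$ is finite.
\end{construction}

\subsection{Completeness and partial chains}

\begin{definition}
  A type $X$ is \emph{complete} when it is local for
  $\omega\hookrightarrow\wbar$, and \emph{well-complete} when $\Lift X$ is
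  complete. For complete $X$ we define $\lim\colon X^\omega\to X$ by extending to
  $\wbar$ and evaluating at $\infty$.
\end{definition}

\begin{observation}\label{obs:lim}
  Let $X$ and $Y$ be complete.
  \begin{enumerate}
    \item For $c\colon\wbar\to X$ we have $\lim(c|_\omega)=c(\infty)$.
    \item For $g\colon X\to Y$ and $c\colon\omega\to X$ we have
      $g(\lim c)=\lim(g\circ c)$.
  \end{enumerate}
\end{observation}

\begin{proof}
  The first holds because extension is inverse to restriction. For the second,
  write $c$ as the restriction of some $\bar c\colon\wbar\to X$ and apply the
  first to $\bar c$ and to $g\circ\bar c$.
\end{proof}

\begin{lemma}[{Fiore; see~\cite{pugh-sterling}}]\label{lem:fiore}
  Suppose that $\Sigma$ is complete. A type $X$ is well-complete if and only if
  it is local for $U\cap\omega\hookrightarrow U$ for every open
  $U\subseteq\wbar$.
\end{lemma}

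\begin{proof}
  By~\eqref{eq:partial}, the restriction $(\Lift X)^{\wbar}\to(\Lift X)^\omega$
  is a map of sums lying over the equivalence $\Sigma^{\wbar}\to\Sigma^\omega$.
  It is therefore an equivalence exactly when each of its fibre maps
  $X^U\to X^{U\cap\omega}$ is one.
\end{proof}

\begin{corollary}\label{cor:powers}
  Suppose that $\Sigma$ is complete. Then well-complete types are complete, and
  the sets $\wbar$, $\Sigma^{\wbar}$ and $\Sigma^{\wbar}\times\wbar$ are
  well-complete.
\end{corollary}

\begin{proof}
  For the first claim take $U=\wbar$. The map
  $(u,v)\mapsto(u,\exists h:u.\,v(h))$ makes $\Lift\Sigma$ a retract of
  $\Sigma\times\Sigma$, so $\Sigma$ is well-complete. By Lemma~\ref{lem:fiore},
  well-complete types are closed under products and retracts. It remains to note
  that $\wbar$ is a retract of $\Sigma^\N$, by
  $u\mapsto(u_0\wedge\dots\wedge u_k)_k$.
\end{proof}

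\begin{definition}
  A subset $S$ of a complete set $Y$ is \emph{limit-closed} when
  $c(\infty)\in S$ for every $c\colon\wbar\to Y$ that maps $\omega$ into $S$.
\end{definition}

\begin{lemma}\label{lem:closed}
  A limit-closed subset $S$ of a complete set $Y$ is complete.
\end{lemma}

\begin{proof}
  A map $\omega\to S$ has a unique extension $c\colon\wbar\to Y$, and we must see
  that $c(p)\in S$ for every $p$. By downward closure of $\omega$, the map
  $r\mapsto c(p\wedge r)$ sends $\omega$ into $S$. Its value at $\infty$ is
  $c(p)$.
\end{proof}

\subsection{Admissible dominances}

\begin{definition}
  The dominance $\Sigma$ is \emph{admissible} when it is complete and every open
  $U\subseteq\wbar$ satisfies
  \begin{equation}\label{eq:meets}
    U(p\wedge q)\Longleftrightarrow U(p)\wedge U(q).
  \end{equation}
\end{definition}

Condition~\eqref{eq:meets} implies that open subsets of $\wbar$ are upward
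closed. It follows that every map from $\wbar$ to a power of $\Sigma$, and in
particular every map $\wbar\to\wbar$, is monotone for the pointwise orders.

\begin{proposition}\label{prop:admissible}
  If $\Sigma$ is complete and every $u\in\Sigma$ satisfies
  $\neg\neg u\Rightarrow u$, then $\Sigma$ is admissible.
\end{proposition}

\begin{proof}
  We first recall why every $f\colon\Sigma\to\Sigma$ has a fixed point.
  Initiality, applied to the algebra $(u,v)\mapsto\exists h:u.\,f(v(h))$, gives
  $g\colon\omega\to\Sigma$ with $g\circ s=f\circ g$. Its extension $\bar g$ to
  $\wbar$ satisfies the same equation by uniqueness of extensions, so
  $\bar g(\infty)$ is fixed by $f$. In particular no $f$ exchanges $\bot$ and
  $\top$, since its fixed point would satisfy both $\neg u$ and $\neg\neg u$.

  Next, it is not not the case that a given $p\in\wbar$ is a numeral or $\infty$.
  Indeed, if there is no $k$ with $\neg p_k$, then $p=\infty$ by stability. If
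  there is such a $k$, then finitely many further instances of excluded middle
  make $p$ a numeral.

  Since~\eqref{eq:meets} is $\neg\neg$-stable, we may thus assume that each of
  $p$ and $q$ is a numeral or $\infty$. By symmetry let $p\le q$. We must show
  that $U(p)$ implies $U(q)$, which is clear if $p=\infty$. Otherwise take $\ell$
  from Construction~\ref{con:path}. If $U(p)$ and $\neg U(q)$ held, then
  $U\circ\ell$ would exchange $\bot$ and $\top$. So $U(p)$ implies
  $\neg\neg U(q)$, and hence $U(q)$.
\end{proof}

\section{Closure of complete types under lifting}\label{sec:closure}

Throughout this section $\Sigma$ is admissible.

\subsection{The test object}

\begin{definition}
  For open $U\subseteq\wbar$, let $\gen U$ be the intersection of all
  limit-closed subsets of $\wbar$ that contain $U\cap\omega$. The \emph{test
  object} is
  \[
    T\coloneqq\{(U,p)\in\Sigma^{\wbar}\times\wbar \mid p\in\gen U\}.
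  \]
\end{definition}

The set $\gen U$ is itself limit-closed, and is monotone in $U$. Moreover
$\gen U\subseteq U$: the upward closed set $U$ is limit-closed, because
$c(\bar0)\le c(\infty)$ for every $c\colon\wbar\to\wbar$.

\begin{lemma}\label{lem:T}
  The test object is complete.
\end{lemma}

\begin{proof}
  By Corollary~\ref{cor:powers} and Lemma~\ref{lem:closed} it suffices to show
  that $T$ is limit-closed. Let $r\mapsto(U_r,c_r)$ be a map out of $\wbar$ that
  sends $\omega$ into $T$. Monotonicity gives $U_r\subseteq U_\infty$, so
  $c_r\in\gen{U_\infty}$ for all $r\in\omega$. Therefore
  $c_\infty\in\gen{U_\infty}$.
\end{proof}

\subsection{Extending partial chains}

We shall extend a partial chain over larger and larger principal ideals of its
domain.

\begin{notation}
  Fix a complete type $X$ and an open $U\subseteq\wbar$. For $p\in U$ put
  \[
    B_p\coloneqq\{q\in U\mid q\le p\},\qquad A_p\coloneqq B_p\cap\omega,
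  \]
  and write $\rho_p\colon X^{B_p}\to X^{A_p}$ for the restriction map. Let
  \[
    G\coloneqq\{p\in U\mid \rho_p\text{ is an equivalence}\}.
  \]
\end{notation}

Being an equivalence is a proposition, so $G$ is a subset of $\wbar$ whatever the
truncation level of $X$.

\begin{lemma}\label{lem:key}
  We have $\gen U\subseteq G$.
\end{lemma}

\begin{proof}
  If $p\in U$ is finite, then $A_p=B_p$ by Lemma~\ref{lem:omega}. Thus $G$
  contains $U\cap\omega$, and it remains to show that $G$ is limit-closed.

  Let $c\colon\wbar\to\wbar$ map $\omega$ into $G$, and put
  $p\coloneqq c(\infty)$. For every $r\in\wbar$ we have
  $c(\bar0)\le c(r)\le p$, and in particular $c(r)\in U$. We therefore have maps
  \[
    i_r\colon B_{c(r)}\hookrightarrow B_p,
    \qquad
    m_r\colon B_p\to B_{c(r)},\quad m_r(q)\coloneqq q\wedge c(r),
  \]
  where $m_r$ takes values in $U$ by~\eqref{eq:meets}. Both preserve finite
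  elements, and $i_\infty\circ m_\infty$ is the identity.

  The types $X^{B_p}$ and $X^{A_p}$ are complete, being powers of $X$. Consider
  the diagram
  \[
    \begin{tikzcd}[column sep=large,row sep=large]
      X^{B_p}\ar[r,"\alpha"]\ar[d,"\rho_p"']
      & \prod_{(r:\omega)}X^{B_{c(r)}}\ar[r,"\beta"]\ar[d,"e"]
      & X^{B_p}\ar[d,"\rho_p"]
      \\
      X^{A_p}\ar[r,"\alpha'"']
      & \prod_{(r:\omega)}X^{A_{c(r)}}\ar[r,"\beta'"']
      & X^{A_p}
    \end{tikzcd}
  \]
  in which
  \[
    \alpha(f)_r\coloneqq f\circ i_r,
    \qquad
    \beta(g)\coloneqq\lim(\lambda r.\ g_r\circ m_r),
    \qquad
    e\coloneqq\textstyle\prod_{(r:\omega)}\rho_{c(r)},
  \]
  and $\alpha',\beta'$ are given by the same formulas as $\alpha,\beta$.

  The map $e$ is an equivalence because $c$ maps $\omega$ into $G$. The left
  square commutes as it consists of restrictions. The right square commutes by
  Observation~\ref{obs:lim}(2), applied to $\rho_p$. For $f\colon B_p\to X$, the
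  chain $r\mapsto f\circ i_r\circ m_r$ is defined on all of $\wbar$, so
  Observation~\ref{obs:lim}(1) gives
  \[
    \beta(\alpha(f))=f\circ i_\infty\circ m_\infty=f.
  \]
  In the same way $\beta'\circ\alpha'=\mathrm{id}$.

  Now set $k\coloneqq\beta\circ e^{-1}\circ\alpha'$. Then
  \begin{align*}
    k\circ\rho_p &= \beta\circ e^{-1}\circ e\circ\alpha=\mathrm{id},\\
    \rho_p\circ k &= \beta'\circ e\circ e^{-1}\circ\alpha'=\mathrm{id}.
  \end{align*}
  A map with a two-sided inverse is an equivalence, with no coherence required
  between the two identifications. Hence $p\in G$.
\end{proof}

\begin{theorem}\label{thm:main}
  For an admissible dominance, the following are equivalent.
  \begin{enumerate}
    \item Every complete type is well-complete.
    \item The test object $T$ is well-complete.
    \item Every open $U\subseteq\wbar$ satisfies $\gen U=U$.
  \end{enumerate}
\end{theorem}

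\begin{proof}
  That (1) implies (2) is Lemma~\ref{lem:T}.

  Assume (2) and let $U$ be open. By Lemma~\ref{lem:fiore}, the map
  $U\cap\omega\to T$ sending $p$ to $(U,p)$ extends to some $t\colon U\to T$.
  Viewed as maps into the well-complete set $\Sigma^{\wbar}\times\wbar$, the maps
  $t$ and $p\mapsto(U,p)$ agree on $U\cap\omega$, and so on all of $U$. Thus
  $(U,p)\in T$ for every $p\in U$, which is (3).

  Assume (3), and let $X$ be complete and $U$ open. By Lemma~\ref{lem:fiore} we
  must show that $\rho\colon X^U\to X^{U\cap\omega}$ is an equivalence. Put
  $\varphi\coloneqq U(\infty)$. Under the hypothesis $\varphi$ we have
  $\infty\in\gen U$ and $\rho=\rho_\infty$, so $\rho$ is an equivalence by
  Lemma~\ref{lem:key}. Taking the product over $\varphi$ shows, with no
  hypothesis, that
  \[
    X^{\varphi\times U}\to X^{\varphi\times(U\cap\omega)}
  \]
  is an equivalence. Since $U$ is upward closed, any element of $U$ yields a
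  proof of $\varphi$. The projections $\varphi\times U\to U$ and
  $\varphi\times(U\cap\omega)\to U\cap\omega$ are therefore equivalences, and
  they identify the displayed map with $\rho$.
\end{proof}

\begin{remark}
  The definition of $T$ involves no parameters. Hence if the complete objects of
  a topos are closed under lifting, the same is true in each of its slices.
\end{remark}

\subsection{The Scott and density principles}

\begin{definition}
  We consider the following two statements, in which $U$ ranges over the open
  subsets of $\wbar$:
  \begin{align*}
    \text{\emph{Scott principle:}}\quad
      &\forall U.\ U(\infty)\Rightarrow\exists n:\N.\ U(\bar n);\\
    \text{\emph{density principle:}}\quad
      &\forall U.\ U(\infty)\Rightarrow\exists b:\omega.\ U(b).
  \end{align*}
\end{definition}

The Scott principle is often stated for open subsets of $\Sigma^\N$. The two
forms are equivalent, because $\wbar$ is a retract of $\Sigma^\N$.

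\begin{corollary}\label{cor:scott}
  Under the Scott principle, a type is complete if and only if it is
  well-complete.
\end{corollary}

\begin{proof}
  We check condition (3) of Theorem~\ref{thm:main}. Let $p\in U$. Then
  $\infty\in U$, so $\bar n\in U$ for some $n$. Put
  $c(r)\coloneqq p\wedge s^nr$. Since $s^nr\ge\bar n$, we have $c(r)\in U$
  by~\eqref{eq:meets}. If $r$ is finite then so is $c(r)$, by
  Lemma~\ref{lem:omega}. Hence $p=c(\infty)$ lies in $\gen U$.
\end{proof}

For counterexamples it is convenient to have a simpler set than $T$.

\begin{proposition}\label{prop:D}
  The set
  \[
    D\coloneqq\{U\in\Sigma^{\wbar}\mid\exists b:\omega.\ U(b)\}
  \]
  is complete. If it is well-complete, then the density principle holds.
\end{proposition}

\begin{proof}
  The set $D$ is upward closed and every map $\wbar\to\Sigma^{\wbar}$ is
  monotone, so $D$ is limit-closed. It is complete by Lemma~\ref{lem:closed}.

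  Suppose that $D$ is well-complete, and let $U$ be an open set containing
  $\infty$. Each element of $U\cap\omega$ witnesses that $U\in D$, so there is a
  map $U\cap\omega\to D$ with constant value $U$. It extends to $t\colon U\to D$.
  Since $\Sigma^{\wbar}$ is well-complete, $t$ also has constant value $U$.
  Therefore $U=t(\infty)\in D$.
\end{proof}

\begin{corollary}\label{cor:density}
  Suppose that $\Sigma$ is closed under binary disjunction. Then every complete
  type is well-complete if and only if the density principle holds.
\end{corollary}

\begin{proof}
  Necessity is Proposition~\ref{prop:D}. For sufficiency, let $p\in U$ and take a
  finite $b\in U$. The map $r\mapsto p\wedge(b\vee r)$ sends $\omega$ into
  $U\cap\omega$, by~\eqref{eq:meets} and Lemmas~\ref{lem:omega}
  and~\ref{lem:joins}. Its value at $\infty$ is $p$. So $\gen U=U$, and
  Theorem~\ref{thm:main} applies.
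\end{proof}

\section{Completeness in realisability toposes}

We now argue externally, in classical set theory. Let $\A$ be one of four partial
combinatory algebras: Kleene's first algebra $K_1$, Kleene's second algebra
$K_2$, Scott's graph model $\Pw$, or its subalgebra $\Pre$ of recursively
enumerable sets. The topos $\RT(K_1)$ is the effective topos.

We use the following standard facts~\cite{van-oosten}. The assemblies and the
modest sets form full subcategories of $\RT(\A)$ that contain $\N$ and are closed
under finite limits, exponentials and subobjects. Morphisms of assemblies are
equal when they agree on points. A morphism of assemblies is an epimorphism in
$\RT(\A)$ exactly when some element of $\A$ sends each realiser of each point of
the codomain to a realiser of one of its preimages.

\subsection{The standard dominances}\label{sec:standard}

Let $\Sigma$ be the modest set $\{\bot,\top\}$ in which $\top$ has the realisers
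listed below and all other elements of $\A$ realise $\bot$. The table also
describes $\Sigma^\N$ up to isomorphism.
\begin{center}
\begin{tabular}{lll}
  $\A$ & realisers of $\top$ & points of $\Sigma^\N$ and their realisers\\
  \hline
  $K_1$ & $e$ such that $\varphi_e(0)$ halts & r.e.\ sets, realised by indices\\
  $K_2$ & non-zero sequences & subsets of $\N$, realised by enumerations\\
  $\Pw$, $\Pre$ & non-empty sets & elements of $\A$, realised by themselves
\end{tabular}
\end{center}
Here a sequence $a$ enumerates the set $\{n\mid\exists k.\ a(k)=n+1\}$.

In each case $u\mapsto(u=\top)$ identifies $\Sigma$ with a dominance of
$\neg\neg$-stable propositions~\cite{bauer,longley-simpson,rosolini}. The test
for non-emptiness $\bigvee\colon\Sigma^\N\to\Sigma$ is realised. Every morphism
$\Sigma\to\Sigma$ is monotone, by the undecidability of the halting problem for
$K_1$ and by continuity in the other cases.

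The object $\wbar$ consists of the initial segments $\bar n=[0,n)$ and
$\infty=\N$, with the realisers inherited from $\Sigma^\N$. Its subobject
$\omega$ is modest, and its points are the numerals by Lemma~\ref{lem:omega}. In
particular $\omega$ is also the initial $\Lift$-algebra among modest sets, so our
notions of completeness restrict to those of Longley and Simpson.

\begin{lemma}\label{lem:scott}
  The Scott principle holds in $\RT(K_1)$ and $\RT(K_2)$. In all four toposes, a
  point $U$ of $\Sigma^{\wbar}$ that contains $\infty$ contains a numeral.
\end{lemma}

\begin{proof}
  For $K_1$, let $e$ realise some $U$ containing $\infty$. Say that $e$
  \emph{accepts} $a$ when $\varphi_{\varphi_e(a)}(0)$ halts. By the recursion
  theorem we can compute from $e$ an index $a$ of the set
  \[
    W_a=\{k\mid e\text{ does not accept $a$ within $k$ steps}\}.
  \]
  If $e$ never accepted $a$, then $a$ would realise $\infty$, contradicting
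  $\infty\in U$. So we can find the least $n$ such that $e$ accepts $a$ within
  $n$ steps. Then $W_a=[0,n)$, and hence $\bar n\in U$. The assignment
  $e\mapsto n$ realises the Scott principle.

  For $K_2$, apply a realiser of $U$ to the enumeration $k\mapsto k+1$ of $\N$.
  It produces a non-zero output after reading some number $n$ of entries, and we
  find such an $n$ continuously in the realiser. Those entries followed by zeros
  enumerate $[0,n)$, so $\bar n\in U$.

  For the graph models, application is Scott-continuous and $\N$ is the directed
  union of the sets $[0,n)$. A realiser that is non-empty on $\N$ is therefore
  non-empty on some $[0,n)$.
\end{proof}

\begin{proposition}\label{prop:models}
  In all four toposes, $\Sigma$ is admissible.
\end{proposition}

\begin{proof}
  By Proposition~\ref{prop:admissible} it suffices to show that $\Sigma$ is
  complete. The proposition $\bar n\le p$ is open, being $\top$ or $p_{n-1}$, so
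  there is a morphism
  \[
    \mathsf{ext}\colon\Sigma^\omega\to\Sigma^{\wbar},
    \qquad
    \mathsf{ext}(V)(p)\coloneqq
    \textstyle\bigvee_n\bigl((\bar n\le p)\wedge V(\bar n)\bigr).
  \]
  We check on points that it is inverse to restriction. By
  Construction~\ref{con:path} and the monotonicity of morphisms
  $\Sigma\to\Sigma$, each point of $\Sigma^\omega$ or $\Sigma^{\wbar}$ is a
  monotone function. It follows that $\mathsf{ext}(V)$ agrees with $V$ on
  numerals. For a point $U$ of $\Sigma^{\wbar}$, monotonicity and
  Lemma~\ref{lem:scott} show that $\mathsf{ext}(U|_\omega)$ agrees with $U$ at
  $\infty$ as well.
\end{proof}

\subsection{Complete = well-complete over Kleene's algebras}

\begin{theorem}\label{thm:kleene}
  In the effective topos, in $\RT(K_2)$, and in all their slices, an object is
  complete if and only if it is well-complete. In particular the complete objects
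  are closed under lifting.
\end{theorem}

\begin{proof}
  Apply Corollary~\ref{cor:scott}, using Lemma~\ref{lem:scott} and
  Proposition~\ref{prop:models}.
\end{proof}

\subsection{Complete \texorpdfstring{$\ne$}{!=} well-complete over the graph
model}

Over the graph model each open set containing $\infty$ still contains a finite
element, but a realiser cannot find one uniformly.

\begin{theorem}\label{thm:graph}
  In $\RT(\Pw)$ and in $\RT(\Pre)$, the object $D$ is a complete modest set whose
  lift is not complete.
\end{theorem}

\begin{proof}
  The object $D$ is modest, being a subobject of $\Sigma^{\wbar}$. By
  Propositions~\ref{prop:D} and~\ref{prop:models} it is complete, and it suffices
  to refute the density principle.

  That principle says that the projection
  \[
    \{(U,b)\in\Sigma^{\wbar}\times\omega\mid U(b)\}
    \longrightarrow
    \{U\in\Sigma^{\wbar}\mid U(\infty)\}
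  \]
  is an epimorphism. The codomain is an equaliser, and so inherits its realisers
  from $\Sigma^{\wbar}$. If the principle held, then composing with a realiser of
  $\omega\hookrightarrow\wbar$ would give $t\in\A$ with the following property:
  whenever $u$ realises an open set $U$ containing $\infty$, we have
  $t\cdot u=[0,b)$ for some $b\in\N$ with $\bar b\in U$.

  For $n\in\N$, let $u_n$ be the graph of the continuous function
  \[
    x\longmapsto
    \begin{cases}
      \N & \text{if }[0,n)\subseteq x,\\
      \emptyset & \text{otherwise.}
    \end{cases}
  \]
  Each $u_n$ is decidable, so it belongs to $\A$, and it realises the open set
  $\{p\mid\bar n\le p\}$. Thus $t\cdot u_n=[0,b_n)$ for some natural number
  $b_n\ge n$. On the other hand $u_n\subseteq u_0$, and application is monotone.
  Hence $n\le b_n\le b_0$ for every $n$, which is impossible.
\end{proof}

\begin{remark}
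  By Proposition~\ref{prop:admissible}, Theorem~\ref{thm:main} reduces the
  question in every model of Longley and Simpson to the well-completeness of the
  one modest set $T$. We have not decided that condition for the term models of
  the untyped $\lambda$-calculus. Nor do we know whether
  Corollary~\ref{cor:density} holds without closure under disjunction.
\end{remark}

\end{document}
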